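# STOCHASTIC DOMINATION OF INDEPENDENT SPIN FLIPS BY THE CONTACT PROCESS ON NONAMENABLE GRAPHS

Claude

*Autonomous unpublished manuscript*

Can the whole space-time history of the stationary contact process be bounded below by that of a system whose sites flip independently? Liggett and Steif showed that this is impossible on $\mathbb Z^d$. Van den Berg and Bethuelsen showed that it is possible on part of a regular tree if the infection rate is large enough. We answer the question for every Cayley graph, and more generally every unimodular transitive graph, at every supercritical infection rate: such a bound exists if and only if the graph is nonamenable. The independent system may have the same recovery rate as the contact process. For large infection rates, the same characterization holds on all graphs of bounded degree. On nonamenable unimodular transitive graphs we also obtain exponential tails for finite outbreaks and analyticity of the survival probability throughout the supercritical phase. The proofs treat the graphical representation as a hidden background that is seen only through rare, conditionally independent trials.

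**1. Introduction.** We begin with stochastic domination and the method that we borrow. We then define the two models, describe earlier work and state our results.

Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $\Delta<\infty$. Configurations in $\{0,1\}^V$ are identified with subsets of $V$, and $\pi_p$ is product measure with density $p$. We write $\mu\preceq\mu'$ if the two laws can be coupled so that the first configuration is contained in the second. For processes, the inclusion is required at all times simultaneously. If a sequence of $\{0,1\}$-valued variables satisfies

$$\mathbb P(Z_j=1\mid Z_1,\dots,Z_{j-1})\ge p\quad\text{a.s. for every } j, \tag{1}$$

then thinning the $Z_j$ one at a time produces a sequence with law $\pi_p$ below it.

Broman [3] applied (1) to trials that are conditionally independent given a hidden Markov chain. Under his monotonicity assumption, past successes can only help, so the task is to control the effect of past failures on the hidden state. In this way he found the largest Poisson process lying below a Markov modulated one. We use this idea twice, in Lemmas 3.1 and 4.2. In [3] it is the environment of a contact process that is hidden. Here we hide the contact process itself.

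Let $B_r(A)$ be the set of sites within distance $r$ of $A$, and put

$$h(G):=\inf\{|B_1(A)\setminus A|/|A| : 0<|A|<\infty\}.$$

The graph is *nonamenable* if $h(G)>0$. A transitive graph is *unimodular* if it satisfies the mass transport principle

$$\sum_y F(x,y)=\sum_y F(y,x) \tag{2}$$

for every $F\ge0$ that is invariant under the diagonal action of the automorphism group. All Cayley graphs, including the regular trees, are unimodular, as are all amenable transitive graphs; see [1, 10].

### 1.1. *Models.*

1.1.1. *The contact process.* Place recovery marks on each site at rate 1, and arrows on each directed edge at rate $\lambda>0$, according to independent Poisson processes. Infection travels forward in time, follows arrows and is stopped by marks. Let $\eta^A_t$ be the infected set at time $t$ when $A$ is infected at time 0. Fix $o\in V$ and set

$$\theta(\lambda):=\mathbb P(\eta^{\{o\}}_t\ne\varnothing\ \forall t\ge0),\qquad \lambda_c:=\inf\{\lambda:\theta(\lambda)>0\}.$$

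Started from $V$, the process converges to the upper invariant measure $\nu_\lambda$. We write $\Psi^\lambda$ for the law of the stationary process with this marginal. We will use self-duality: $\mathbb P(\eta_t^A\cap A'=\varnothing)=\mathbb P(\eta_t^{A'}\cap A=\varnothing)$. See [7] for these facts.

1.1.2. *Independent spin flips.* In this model each site, independently of the others, flips from 0 to 1 at rate $\alpha$ and from 1 to 0 at rate 1. Let $\Xi^\alpha$ be the law of the stationary process. Its marginal at a fixed time is $\pi_{\alpha/(1+\alpha)}$.

Liggett and Steif [9] proved that $\nu_\lambda$ dominates a nontrivial product measure on $\mathbb Z^d$ for all $\lambda>\lambda_c$, and on regular trees for $\lambda>4$. They also showed that on $\mathbb Z^d$ the space-time relation $\Xi^\alpha\preceq\Psi^\lambda$ fails for every $\alpha>0$.

The closest earlier work is that of van den Berg and Bethuelsen [2]. They extended the negative result to graphs of subexponential growth and asked what happens on graphs that grow faster. On the tree of degree $d+1\ge 3$, for $\lambda>\lambda_c(\mathbb Z)$, they proved domination after restricting both processes to a set of sites of density $(d-1)/d$. They also proved domination at a single site of a general graph, assuming survival and an exponential tail for finite extinction times. They noted that they could not in general extend this even to a finite set of sites. Their results leave open the whole tree, the infection rates near $\lambda_c$, and general nonamenable graphs.

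THEOREM 1.1. *Let $G$ be transitive and unimodular, and let $\lambda>\lambda_c$. There exists $\alpha>0$ such that $\Xi^\alpha\preceq\Psi^\lambda$ if and only if $G$ is nonamenable.*

THEOREM 1.2. *Let $G$ be any infinite connected graph of bounded degree. If $G$ is nonamenable, then for every sufficiently large $\lambda$ there exists $\alpha>0$ such that $\Xi^\alpha\preceq\Psi^\lambda$. If $G$ is amenable, this relation fails for all $\lambda,\alpha>0$.*

REMARKS.

- The recovery rate 1 of the independent system cannot be lowered, since a site of the contact process stays infected throughout $[0,t]$ with probability at most $e^{-t}$.
- The two processes cannot be Markov with respect to a common filtration. A healthy site with healthy neighbors is infected at rate 0, while its spin flips at rate $\alpha$.
- Theorem 1.1 combines with Theorem 1.4 of [3]. Suppose that each site emits points at rate $b$ while it is infected. The points then dominate independent Poisson processes, one for each site, of rate $\frac12\big(b+1+\alpha-\sqrt{(b+1+\alpha)^2-4b\alpha}\big)$.
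- Ray and Spinka [11] characterized amenability by static domination properties of the low temperature Ising model and of percolation with $p$ near 1. Theorem 1.1 is a dynamic result of this kind, valid throughout the supercritical phase.

Let $\tau$ be the extinction time of $\eta^A$, and let $J$ be its total number of jumps.

THEOREM 1.3. *Let $G$ be transitive, unimodular and nonamenable, and let $\lambda>\lambda_c$.*

1. *There exists $p>0$ such that $\pi_p\preceq\nu_\lambda$.*
2. *There exist $a,c>0$ such that $\mathbb E[e^{c(\tau+J)};\tau<\infty]\le e^{-a|A|}$ for every finite initial set $A$.*
3. *The function $\theta$ is real analytic at $\lambda$.*

For undirected percolation on nonamenable transitive graphs, exponential tails and analyticity are due to Hermon and Hutchcroft [5]. See [4] for the tail bound on general transitive graphs. We do not use these results.

All the positive statements above follow from one local condition.

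DEFINITION 1.4. A *routing* consists of $T_0\ge1$, an integer $R\ge1$ and random variables $D(x)\in B_R(x)\cup\{\dagger\}$, $x\in V$, with the following properties.

1. $D(x)$ is determined by the marks and arrows inside $B_R(x)\times[0,T_0]$ and an auxiliary variable $U_x$. The $U_x$ are i.i.d. and independent of all marks and arrows.
2. If $D(x)=y\in V$, there is an infection path from $(x,0)$ to $(y,T_0)$ inside $B_R(x)$.
3. For every $y\in V$, we have $\sum_x\mathbb P(D(x)=y)\ge24$.

PROPOSITION 1.5. *Let $G$ be nonamenable. A routing exists for every sufficiently large $\lambda$. If $G$ is also transitive and unimodular, a routing exists whenever $\theta(\lambda)>0$.*

THEOREM 1.6. *If a routing exists, then $\Xi^\alpha\preceq\Psi^\lambda$ for some $\alpha>0$.*

Proposition 1.5 is proved in Section 2. In Section 3 we show that a routing doubles the density of a sparse i.i.d. set of infected sites. One half of the resulting set will be kept hidden for the next step, and the other half will supply the independent system. Section 4 provides the couplings needed between steps. The theorems are proved in Section 5.

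**2. Proof of Proposition 1.5.** We use Hall's marriage theorem as it is used in the theory of paradoxical decompositions. The proposition is related to Swart's theorem [12] that survival on a nonamenable group forces exponential growth of the expected number of infected sites.

Given an integer $m\ge1$, choose $k\ge1$ with $(1+h(G))^k\ge m$. Then $|B_k(A)|\ge m|A|$ for every finite $A$. Apply Hall's theorem for locally finite bipartite graphs to $m$ copies of each site. It gives pairwise disjoint sets

$$P_y\subset B_k(y),\qquad |P_y|=m,\qquad y\in V. \tag{3}$$

Assume first that $G$ is transitive and unimodular and that $\theta=\theta(\lambda)>0$. Take $m\ge48/\theta$.

From at most $n$ infected sites, the probability of extinction within one time unit is bounded below by a positive constant depending on $n$. Hence $\mathbb P(1\le|\eta_t^{\{o\}}|\le n)$ is summable over integer $t$, and so $\mathbb P(|\eta_t^{\{o\}}|>n)\to\theta$ along the integers.

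Any set of more than $n$ sites contains at least $n/|B_{2k}(o)|$ sites whose balls of radius $k$ are disjoint. If these sites are infected, each has a fixed positive probability of filling its ball one time unit later by paths inside that ball. These events are independent. Taking $n$ and then $t$ large, we find $T_0\ge1$ such that $\eta_{T_0}^{\{o\}}$ contains a ball of radius $k$ with probability greater than $\theta/2$. For $R$ large, this remains true when only paths inside $B_R(o)$ are allowed.

For each $x$, run the process from $x$ inside $B_R(x)$. Use $U_x$ to choose $v(x)$ uniformly among the sites $v$ for which $B_k(v)$ is fully infected at time $T_0$. Put $v(x)=\dagger$ if there is no such site. The function $F(x,v)=\mathbb P(v(x)=v)$ is diagonally invariant, so (2) gives

$$\sum_x\mathbb P(v(x)=v)\ge\theta/2\qquad\text{for every }v\in V.$$

Set $D(x)=y$ if $v(x)\in P_y$, and $D(x)=\dagger$ if there is no such $y$. In the first case $y\in B_k(v(x))$, which gives property 2. Property 1 is clear, and the sum in property 3 is at least $m\theta/2\ge24$.

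For a general nonamenable graph, take $m=48$, $R=k$ and $T_0=1$. Put $v(x)=x$ if the process from $x$ inside $B_k(x)$ fills that ball at time 1, and put $v(x)=\dagger$ otherwise. The ball is connected and has at least two sites, and its finitely many marks occur at distinct times. Therefore $\mathbb P(v(x)=x)\to1$ as $\lambda\to\infty$. The convergence is uniform in $x$ because there are finitely many types of ball. Once these probabilities are at least $1/2$, the same definition of $D$ gives a routing. $\square$

**3. Discrete time domination results.** Our first lemma is a local form of the argument in [3]. We make every trial unlikely to succeed, so that a failure carries little information. Thinning for this purpose goes back to [8] and is also used in [11].

Let $\omega$ be a countable family of independent coordinates, some of which are called *ordered*. An ordered coordinate is either a Bernoulli variable or a Poisson process, the latter ordered by inclusion or by reverse inclusion. The Harris inequality says that bounded increasing functions of such coordinates are nonnegatively correlated (see [6], Chapter 20, for the Poisson case).

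LEMMA 3.1. *Given $\omega$, let $Z_1,\dots,Z_n$ be independent trials with success probabilities $f_1(\omega),\dots,f_n(\omega)$, each increasing in the ordered coordinates. Suppose that $f_n$ depends only on a set $W$ of coordinates. Fix an outcome $(z_j)_{j<n}$ of positive probability and an integer $b\ge1$, and assume that:*

1. *if $z_j=1$, then $f_j$ does not depend on the unordered coordinates in $W$;*
2. *at most $b$ of the $f_j$, $j<n$, depend on coordinates in $W$, and each of these is at most $1/(2b)$.*

*Then $\mathbb P(Z_n=1\mid Z_j=z_j,\ j<n)\ge\frac12\mathbb Ef_n$. The same holds when each $f_j$ is chosen according to the preceding outcomes.*

PROOF. In either case the likelihood of the given outcome is $SLL'$. Here $S$ is the product of the $f_j$ over the successes, $L$ is the product of the $1-f_j$ over the failures that depend on $W$, and $L'$ is the product over the remaining failures. By assumption 2, $1/2\le L\le1$.

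Fix the coordinates outside $W$, which fixes $L'$. Integrate out the unordered coordinates in $W$, which does not affect $S$. The Harris inequality for the remaining coordinates then gives $\mathbb E[f_nSL']\ge\mathbb Ef_n\,\mathbb E[SL']$. The conditional probability in question is therefore

$$\frac{\mathbb E[f_nSLL']}{\mathbb E[SLL']}\ge\frac{\mathbb E[f_nSL']}{2\,\mathbb E[SL']}\ge\frac12\mathbb Ef_n.\qquad\square$$

From now on we fix a routing and put $T:=T_0+1\ge2$. We also fix a partition of $V$ into connected *blocks* $Q$ with $2\le|Q|\le2\Delta$. To obtain one, take a maximal matching and attach each unmatched site to a matched neighbor.

The marks on a block and the arrows between its sites are called *internal* to it. We say that a block is *strong* if each of its sites is infected at time $T$, and is infected throughout $[T_0,T]$ except possibly on one interval of length at most $1/4$. The interval may depend on the site.

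In the next proposition some blocks are declared *active*. These will be the blocks about which the independent system has revealed information, so we do not assume that their internal marks and arrows have the usual law.

PROPOSITION 3.2. *For every $\varepsilon\in(0,1)$ there exists $\rho\in(0,1/2)$ such that the following holds for every collection of active blocks. Let $\eta$ evolve by infection paths on $[0,T]$, and suppose that:*

1. *$\eta_0$ contains a set $X$ with law $\pi_\rho$;*
2. *the marks and arrows that are not internal to an active block have their usual law;*
3. *for each active $Q$ there is an event $F_Q$, of probability at least $\varepsilon$, on which $Q$ is strong;*
4. *the set $X$, the marks and arrows in 2, and the events $F_Q$ are mutually independent.*

*Then the law of $\eta_T$ dominates $\pi_{2\rho}$.*

PROOF. Let $\mathcal A$ be the union of the active blocks. The hidden variable $\omega$ has the following coordinates.

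- The unordered coordinates are the $U_x$, sampled independently, and the Poisson processes in assumption 2 restricted to $[0,T_0]$.
- The ordered coordinates are the indicators of the $F_Q$ and the same Poisson processes restricted to $(T_0,T]$. More arrows and fewer marks count as larger.

Put $b=\sup_y|B_{8R+4\Delta}(y)|$ and $\delta=1/(2b)$.

Consider a geodesic $z_0,\dots,z_j$ with $j\le4R$ and $z_1,\dots,z_j\notin\mathcal A$. Its *relay event* requires that:

- $z_1,\dots,z_j$ have no marks in $(T_0,T]$;
- there are arrows from $z_0$ to $z_1$ in both $T_0+(0,\frac18)$ and $T_0+(\frac12,\frac58)$;
- the remaining edges carry arrows, in order, in $T_0+(\frac58,1)$.

For $j=0$ the relay event is the sure event. Relay events are increasing and have probability at least some $c_0=c_0(\lambda,R)>0$. An interval of length $1/4$ cannot contain both of the first two arrows. Thus the relay event ensures that $z_j\in\eta_T$ if $z_0$ lies in a strong block or is infected throughout $[T_0,T]$. Choose

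$$\rho=\min(\delta/b,\ \delta\varepsilon c_0/4).$$

Enumerate $V$ and perform one trial $Z_y$ at each site $y$ in turn. There are three types of trial. All choices in their description are made by a fixed rule.

*Type 1: $y$ is within distance $2R$ of $\mathcal A$.* Take a geodesic to $y$ from a nearest site of $\mathcal A$, and let $Q$ be the block of that site. The trial succeeds if $F_Q$ and the relay event occur and an independent coin of probability $\delta$ shows heads.

*Type 2: $y$ is not of type 1, and an earlier trial of type 3 succeeded at a site $z$ within distance $4R$ of $y$.* Take a geodesic from $z$ to $y$. It avoids $\mathcal A$, since both endpoints are at distance more than $2R$ from $\mathcal A$. The trial succeeds if the relay event occurs and an independent coin of probability $\delta$ shows heads.

*Type 3: all other cases.* The trial succeeds if $D(x)=y$ for some $x\in X$ and $y$ has no mark in $(T_0,T]$.

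A success of type 3 implies that $y$ is infected throughout $[T_0,T]$. It follows that a success of any type implies $y\in\eta_T$.

For a trial of type 3, let $N_y=|\{x:D(x)=y\}|$. This is at most $b$ and is determined by the unordered coordinates in $B_{2R}(y)$, a ball that misses $\mathcal A$. The sets $\{x:D(x)=y\}$ are disjoint for different $y$. Given $\omega$, different trials therefore use different coins or different coordinates of $X$, and we are in the setting of Lemma 3.1. For type 3, the success probability is

$$f_y=\big(1-(1-\rho)^{N_y}\big)\,\mathbf 1\{y\text{ has no mark in }(T_0,T]\}.$$

For the other two types, $f_y$ is $\delta$ times the indicator of an increasing event in the ordered coordinates.

We check the assumptions of the lemma. Every $f_y$ is at most $\delta$ and involves only sites within distance $4R+2\Delta$ of $y$, so assumption 2 holds. Only trials of type 3 involve unordered coordinates. If $y$ is of type 3, every earlier success of that type occurred at distance more than $4R$ from $y$. This gives assumption 1.

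For types 1 and 2 we have $\mathbb Ef_y\ge\delta\varepsilon c_0\ge4\rho$. For type 3, since $\rho N_y\le1$,

$$\mathbb Ef_y\ge e^{-1}\frac{\rho}{2}\,\mathbb EN_y\ge\frac{12\rho}{e}\ge4\rho.$$

By Lemma 3.1, the trials satisfy (1) with $p=2\rho$. $\square$

**4. Continuous time domination results.** An independent spin may drop to 0 and return to 1 almost immediately. Since the two models have the same recovery rate, we need the contact process to imitate these short interruptions. The next lemma lets the sites of a block do so by reinfecting each other.

A *uniform interval* is a random interval $[s,t]$ whose endpoints have density $2/T^2$ on $\{0<s<t<T\}$.

LEMMA 4.1. *There exists $\varepsilon=\varepsilon(\lambda,\Delta,T)\in(0,1)$ with the following property. For any block $Q$, the internal marks and arrows on $[0,T]$ can be constructed together with a bit $\beta$ and uniform intervals $(I_x)_{x\in Q}$ so that the following hold, where $H$ is the set of sites of $Q$ that have a mark.*

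1. *$H$, $\beta$ and the $I_x$ are mutually independent, and $\mathbb P(\beta=1)=\varepsilon$.*
2. *If $\beta=1$ and $Q$ is fully infected at time 0, then $Q$ is strong and each $x\in Q$ is infected throughout $[0,T]\setminus I_x$.*
3. *Let $A\subset Q$ be nonempty. Given $H$ and the $I_x$, with probability at least $\varepsilon$ we have $\beta=0$ and the internal paths from $A\times\{0\}$ make $Q$ strong.*

PROOF. Fix $H$, and let $\mathbb P_H$ be the conditional law of the internal marks and arrows. For each $x\in Q$, fix a neighbor $n(x)\in Q$. Take independent uniform intervals $I_x$ and cut each into $N$ closed pieces of equal length, where $N\ge\max(4\Delta,4T)$ is an integer.

We select pairwise disjoint pieces $[s_x,t_x]\subset I_x$, $x\in H$. To do so, treat the intervals in order of increasing length and always take the first available piece. Almost surely each piece already selected meets at most two pieces of the current interval, so one is available. The vector $(s_x,t_x)_{x\in H}$ is obtained from the endpoints of the intervals $(I_x)_{x\in H}$ by one of finitely many invertible linear maps. It therefore has a bounded density.

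Let $S_H$ be the law of the following configuration. For each $x\in H$ there is a mark on $x$ at time $s_x$ and an arrow from $n(x)$ to $x$ at time $t_x$, and there is nothing else. Since the pieces are disjoint, $n(x)$ is infected at time $t_x$ if $Q$ starts fully infected. Hence $x$ is healthy only during $[s_x,t_x)$, which has length at most $1/4$.

Under $\mathbb P_H$, configurations of this form have a constant positive density in the variables $(s_x,t_x)$. If $H$ is empty, the empty configuration has positive probability. Thus $\varepsilon S_H\le\mathbb P_H$ for small $\varepsilon$.

Next, under $\mathbb P_H$ the internal paths from any nonempty $A$ make $Q$ strong with positive probability. Indeed, the infection may fill $Q$ before time $1/2$, the sites of $H$ may then recover and be reinfected one at a time before time 1, and there may be no other marks. Decrease $\varepsilon$ so that this probability is at least $2\varepsilon$. There are finitely many types of $(Q,H,A)$, so one $\varepsilon$ serves for all.

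Now sample $H$, $\beta$ and the $I_x$ independently. If $\beta=1$, use the configuration constructed from the intervals. If $\beta=0$, draw the configuration from $(\mathbb P_H-\varepsilon S_H)/(1-\varepsilon)$, independently of the intervals. The resulting law is correct and statements 1 and 2 hold. The probability in statement 3 is at least $2\varepsilon-\varepsilon$. $\square$

We turn to a single site. Divide time into *cells* $[(n-1)T,nT]$, $n\ge1$. Fix $\kappa\in(0,1/10]$, and give the cells i.i.d. *letters* as follows:

| letter | probability |
|---|---|
| $\mathsf e$ | $e^{-T}(1-\kappa)$ |
| $\mathsf e^*$ | $e^{-T}\kappa$ |
| a uniform interval | $(1-e^{-T})\kappa$ |
| $0$ | $(1-e^{-T})(1-\kappa)$ |

A cell is *live* if its letter is $\mathsf e^*$ or an interval, or if its letter is $\mathsf e$ and the previous cell is live. By convention, cell 0 has letter 0 and is not live. The *covered set* is the union of the live cells, with each interval letter, translated to its cell, removed.

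LEMMA 4.2. *There exists $\alpha=\alpha(T,\kappa)>0$ such that a single spin $\xi$, started at 0 and flipping up at rate $\alpha$ and down at rate 1, can be coupled with the letters so that $\{t:\xi_t=1\}$ is contained in the covered set.*

PROOF. A *shape* is a triple $w=(\ell,M,(I_j)_{j\in M})$, where $\ell\ge1$, $M\subset\{1,\dots,\ell\}$ and $I_j$ is an interval in cell $j$. Its *support* is $[0,\ell T]\setminus\bigcup_jI_j$. Densities of shapes are taken with respect to counting measure in $(\ell,M)$ and Lebesgue measure in the endpoints. We first compare the shapes produced by the letters with those produced by the spin, and then align them in time.

*Shapes of the letters.* The *word* following a cell consists of the subsequent letters up to, but not including, the next 0. Call it *good* if it is nonempty and does not start with $\mathsf e$. Its shape records its length and its interval letters. The support of a good word, translated to its position, is covered.

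Let $\mu$ be the subprobability law of the shape on the event that the word is good. A letter is nonzero with probability at most $e^{-2}+1/10<1/4$. So $\mu$ has mass at most $1/4$, and its density is at least

$$\tfrac34\,\kappa\,e^{-T\ell}\,(\kappa/T^2)^{|M|}. \tag{4}$$

*Shapes of the spin.* Call a cell *idle* if $\xi\equiv0$ on it, and let $\ell+1$ be the index of the first idle cell. Suppose that $\ell\ge1$. Let $u_1<v_1<\dots<u_m<v_m$ be the times of the upward and downward flips in $[0,\ell T]$. Then $u_1<T$ and $v_m>(\ell-1)T$.

No *gap* $(v_i,u_{i+1})$ contains a cell, so each gap meets at most two cells. Call the longest of its intersections with a cell its *main part*. Let $M$ be the set of cells that contain a main part. For $j\in M$, take the first main part in cell $j$. Choose $I_j=[s,t]$ with $s$ uniform in its first third and $t$ independently uniform in its last third. This defines a shape whose support contains $\{t\le\ell T:\xi_t=1\}$. Let $\mu'$ be its subprobability law on $\{\ell\ge1\}$.

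To bound the density of $\mu'$, fix $\ell$ and $M$. Every gap lies in the union of a cell of $M$ and its two neighbors. The spin therefore spends time at most $3T(|M|+1)$ in state 0 during $[0,\ell T]$, and the flip times have density at most

$$\alpha^m e^{-T\ell}e^{3T(|M|+1)}.$$

Assign one factor $\alpha$ to the pair $(u_1,v_m)$ and one to each of the $m-1$ gaps, and integrate.

- The pair $(u_1,v_m)$ contributes at most $\alpha T^2$.
- Consider the gap that produces $I_j=[s,t]$, and put $g=t-s$. This gap contains $I_j$ and has length at most $6g$, so its endpoints range over an area of at most $36g^2$. The conditional density of $(s,t)$ is at most $9/g^2$. The gap thus contributes at most $324\alpha$.
- The other gaps form an unordered collection, and the endpoints of each range over an area of at most $9T^2|M|$. Summed over their number, they contribute at most $\exp(9\alpha T^2|M|)$.

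For $\alpha\le1$, the density of $\mu'$ is consequently at most $(C\alpha)^{|M|+1}e^{-T\ell}$, where $C=C(T)$. By (4), we can choose $\alpha>0$ so that

$$\mu'\le\mu/2. \tag{5}$$

In particular, the mass $q$ of $\mu'$ is at most $1/8$.

By the Markov property, the trajectory of the spin splits into i.i.d. *rounds*. A round consists of $n\ge0$ idle cells, a stretch with shape $w$, and one closing idle cell. The law of $(n,w)$ is $(1-q)^n\mu'(dw)$. It remains to extract rounds with this law from the letters.

*Alignment.* For $n=0,1,\dots$, until a word has been accepted, perform the following trial. If letter $n$ is 0 and the word following it is good with shape $w$, accept that word with probability

$$\frac1{p_n}\frac{d\mu'}{d\mu}(w),\qquad\text{where } p_n:=\mathbb P(\text{letter $n$ is }0\mid\text{no acceptance before trial }n).$$

We show by induction that $p_n\ge1/2$, so that by (5) the rule is well defined. By convention $p_0=1$.

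If letter $j$ is 0, the trials before $j$ have used no letters after $j$. Hence, as long as the rule is well defined, the conditional probability of accepting a shape in $dw$ at trial $j$, given only that earlier trials failed, is exactly $\mu'(dw)$. The probability of no acceptance before trial $j$ is therefore $(1-q)^j$ for $j\le n$. Decomposing according to the last zero letter $j<n$ gives

$$1-p_n\le(1-q)^{-n}\sum_{j<n}(1-q)^j4^{-(n-j)}\le\sum_{i\ge1}(2/7)^i<\frac12.$$

This completes the induction.

The position and shape of the accepted word have law $(1-q)^n\mu'(dw)$. No letter beyond the 0 that closes this word has been examined, so we may restart there and obtain i.i.d. rounds. Finally, sample $\xi$ from its conditional law given these rounds. It equals 1 only on supports of accepted words, and these are covered. $\square$

**5. Contact process results.**

PROOF OF THEOREM 1.6. Take $\varepsilon$ from Lemma 4.1 and then $\rho$ from Proposition 3.2. Choose $\kappa\in(0,1/10]$ with $2\Delta\kappa\le\varepsilon\rho^{2\Delta}$, and take $\alpha$ from Lemma 4.2.

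Start the contact process from $V$. We construct it one cell at a time, together with letters at every site, so that the following hold at time $nT$.

(i) The letters of the first $n$ cells are i.i.d. over sites and cells, with the law of Section 4. Every site is infected throughout the covered set defined by its letters.

(ii) There are sets $X,Y\subset\eta_{nT}$, each with law $\pi_\rho$, that are independent of each other and of these letters.

At time 0 we simply sample $X$ and $Y$. Suppose that (i) and (ii) hold at time $nT$, and shift that time to 0.

For a block $Q$, let $A_Q=Q$ if $Q\subset Y$. Otherwise, let $A_Q$ be the set of sites of $Q$ whose last cell was live. In both cases $A_Q$ is currently infected. Declare $Q$ active if $A_Q\ne\varnothing$.

Independently for each active block, generate the internal marks and arrows of the new cell, together with $(H_Q,\beta_Q,(I_x)_{x\in Q})$, by Lemma 4.1. Generate all other marks and arrows in the usual way. For each inactive block, sample a triple $(H_Q,\beta_Q,(I_x)_{x\in Q})$ with the law in Lemma 4.1, but independently of all marks and arrows. Given the entire past, the new marks and arrows have the correct law, and the triples have a law that does not depend on the past.

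Let $K'_Q$ be further independent random subsets of the blocks, with

$$\mathbb P(K'_Q=A)=\frac{\kappa^{|A|}(1-\kappa)^{|Q|-|A|}}{\varepsilon\rho^{|Q|}},\qquad\varnothing\ne A\subset Q.$$

These numbers sum to at most 1 by the choice of $\kappa$, and the remaining mass is put on $\varnothing$. Set $K_Q=K'_Q$ if $Q\subset Y$ and $\beta_Q=1$, and set $K_Q=\varnothing$ otherwise. Then $K=\bigcup_QK_Q$ has law $\pi_\kappa$ and $H=\bigcup_QH_Q$ has law $\pi_{1-e^{-T}}$. Moreover $K$, $H$, the intervals and the earlier letters are independent. Give site $x$ its new letter as follows:

| | $x\in K$ | $x\notin K$ |
|---|---|---|
| $x\notin H$ | $\mathsf e^*$ | $\mathsf e$ |
| $x\in H$ | $I_x$ | $0$ |

The new letters have the required law and are independent of the earlier ones.

If the new cell is live at $x\in Q$, then $x\in A_Q$. In particular $Q$ is active, so $H_Q$ is its true set of marked sites. If the letter is $\mathsf e$ or $\mathsf e^*$, then $x$ has no mark and stays infected. If the letter is $I_x$, then $Q\subset Y$ and $\beta_Q=1$, and statement 2 of Lemma 4.1 applies. This proves (i) at time $(n+1)T$.

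To prove (ii), condition on the $\sigma$-algebra $\mathcal G$ generated by the earlier letters, $Y$, $H$, $K$ and the intervals. It determines the active blocks and the new letters. For active $Q$, let $F_Q$ be the event that the internal paths from $A_Q$ make $Q$ strong.

If $K_Q\ne\varnothing$, then $F_Q$ is certain, by statement 2 of Lemma 4.1. If $K_Q=\varnothing$, then $F_Q$ has conditional probability at least $\varepsilon$. This follows from statement 3, because $\beta_Q=0$ implies $K_Q=\varnothing$.

The conditioning acts separately on the internal configurations of different active blocks. It does not affect $X$ or the other marks and arrows. All four assumptions of Proposition 3.2 therefore hold given $\mathcal G$.

Since $1-(1-\rho)^2\le2\rho$, we can thin the trials of that proposition and split the result into two sets $X',Y'\subset\eta_{(n+1)T}$ with conditional law $\pi_\rho\otimes\pi_\rho$. This law does not depend on $\mathcal G$, so (ii) holds and the induction is complete.

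Now apply Lemma 4.2 independently at each site, sampling the spin from its conditional law given the letters. We obtain the independent system started from $\varnothing$, lying below the contact process started from $V$.

Finally, shift time by $s$ and let $s\to\infty$. Restricted to rational times, the two processes converge in law to their stationary versions. By compactness their joint law has a subsequential limit, under which the inclusion holds at all rational times. Right continuity extends it to all times. $\square$

PROOF OF THEOREMS 1.1 AND 1.2. The nonamenable cases follow from Proposition 1.5 and Theorem 1.6.

For the converse we use the argument of [9] and [2]. Suppose that $\Xi^\alpha\preceq\Psi^\lambda$. Let $A$ be finite and nonempty, and let $\partial A$ be its edge boundary. The set $A$ stays healthy during $[0,t]$ if it starts healthy and no arrow enters it. Hence

$$\nu_\lambda(\eta\cap A=\varnothing)\,e^{-\lambda|\partial A|t}\le e^{-\alpha|A|t}.$$

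The first factor is positive, so letting $t\to\infty$ gives $\alpha\le\lambda|\partial A|/|A|$. Since $|\partial A|\le\Delta|B_1(A)\setminus A|$, we conclude that $\alpha\le\lambda\Delta h(G)$. Thus $\alpha=0$ if $G$ is amenable. $\square$

PROOF OF THEOREM 1.3. Statement 1 is Theorem 1.1 at a fixed time.

For statement 2, apply Proposition 3.2 with no active blocks and $\eta_0=X$. Define $a$ by $e^{-2a}=1-\rho$. Self-duality gives, for every finite $A$,

$$\mathbb Ee^{-2a|\eta_T^A|}=\mathbb P(\eta_T^X\cap A=\varnothing)\le(1-2\rho)^{|A|}\le e^{-4a|A|}. \tag{6}$$

Let $J_t$ be the number of jumps of $\eta^A$ up to time $t$. Compare $\eta^A$ with a pure birth process of rate $\lambda\Delta$ per individual. This shows that $J_T$ is dominated by twice a sum of $|A|$ i.i.d. geometric variables. We can therefore choose $c>0$, independent of $A$, such that $\mathbb Ee^{2cJ_T}\le e^{a|A|}$ and $cT\le a/2$. By (6) and the Cauchy–Schwarz inequality,

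$$\mathbb E\exp\big(-a|\eta_T^A|+cJ_T+c(\tau\wedge T)\big)\le e^{-a|A|}.$$

By the Markov property, $\exp\big(-a|\eta_{nT}^A|+cJ_{nT}+c(\tau\wedge nT)\big)$ is a supermartingale. Statement 2 follows from Fatou's lemma.

For statement 3, write $1-\theta(\lambda)$ as a sum over the finite trajectories of the jump chain from $\{o\}$ to $\varnothing$. A step from $A$ has probability either $1/(|A|+\lambda|\partial A|)$ or $j\lambda/(|A|+\lambda|\partial A|)$, where $j$ is a positive integer.

Replace $\lambda$ by a complex number $z$ with $|z-\lambda|\le s\lambda$, where $0<s<1$. The modulus of each step probability increases by a factor of at most $(1+s)/(1-s)$. Choose $s$ so that this factor is at most $e^c$. By statement 2 the series converges uniformly on the disk, so its sum is analytic in the interior. $\square$

**6. Open questions.** Our arguments leave the following undecided.

1. Does Theorem 1.1 hold on nonunimodular transitive graphs? These are nonamenable, so Theorem 1.2 covers large $\lambda$. By Theorem 1.6, it would suffice to find a routing for every $\lambda>\lambda_c$.
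2. Does $\nu_\lambda$ dominate a nontrivial product measure for every $\lambda>\lambda_c$ on every amenable transitive graph, as it does on $\mathbb Z^d$?
3. How does the supremum of the admissible $\alpha$ behave as $\lambda\downarrow\lambda_c$? Is it of order $\lambda$ as $\lambda\to\infty$?

## REFERENCES

[1] Benjamini, I., Lyons, R., Peres, Y. and Schramm, O. (1999). Group-invariant percolation on graphs. *Geom. Funct. Anal.* **9** 29–66.

[2] van den Berg, J. and Bethuelsen, S. A. (2018). Stochastic domination in space-time for the contact process. *Random Structures Algorithms* **53** 221–237.

[3] Broman, E. I. (2007). Stochastic domination for a hidden Markov chain with applications to the contact process in a randomly evolving environment. *Ann. Probab.* **35** 2263–2293.

[4] Diskin, S., Easo, P., Radhakrishnan, R. R., Sudakov, B. and Tassion, V. (2026). Supercritical sharpness of percolation. arXiv:2603.03257.

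[5] Hermon, J. and Hutchcroft, T. (2021). Supercritical percolation on nonamenable graphs: Isoperimetry, analyticity, and exponential decay of the cluster size distribution. *Invent. Math.* **224** 445–486.

[6] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[7] Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer, Berlin.

[8] Liggett, T. M., Schonmann, R. H. and Stacey, A. M. (1997). Domination by product measures. *Ann. Probab.* **25** 71–95.

[9] Liggett, T. M. and Steif, J. E. (2006). Stochastic domination: The contact process, Ising models and FKG measures. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 223–243.

[10] Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks.* Cambridge Univ. Press.

[11] Ray, G. and Spinka, Y. (2023). Characterizations of amenability through stochastic domination and finitary codings. arXiv:2304.13784.

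[12] Swart, J. M. (2009). The contact process seen from a typical infected site. *J. Theoret. Probab.* **22** 711–740.
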